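\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mS}{\mathcal S}
\newcommand{\mX}{\mathcal X}
\newcommand{\fast}{\mathrm{fast}}
\newcommand{\slow}{\mathrm{slow}}

\begin{document}

\title{On the absence of a decay rate for homogeneous statistical solutions of the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
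Homogeneous statistical solutions of the unforced 3D Navier-Stokes equations are considered, with initial spectrum in a thin shell around the unit sphere. It is proved that their mean energy obeys no decay rate: every bounded function that tends to zero is a lower bound for the mean energy of some smooth ergodic solution. Even if the velocity is required to be bounded, the energy can decay more slowly than every power of time, and every decay exponent in $[0,1)$ occurs. The bounded solutions carry an infinite inverse cascade with growing Reynolds number.
\end{abstract}

\section{Introduction}

This paper concerns the free decay of homogeneous turbulence. We ask how fast the mean kinetic energy $e(t)$ of a statistical solution of the three-dimensional Navier-Stokes equations must decay if there is no force and the fluid initially has no energy at large scales. The answer is that there is no rate.

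Statistical solutions were introduced in order to test the laws of the conventional theory of turbulence against the equations of motion. In a periodic box their theory is well developed \cite{FMRT}, and Bronzi and Rosa \cite{BR} showed that they arise as limits of statistical solutions of the Navier-Stokes-$\alpha$ model. The laws of free decay cannot be studied there, since a box makes the decay exponential. They refer to translation invariant ensembles in the whole space. Such homogeneous statistical solutions were constructed by Vishik and Fursikov \cite{VF} and by Foias and Temam \cite{FT80}; see also \cite{Bas,DFK}. These existence theorems bound the mean energy but give no rate of decay.

The conventional theory predicts power laws, with an exponent determined by the initial energy spectrum $E(k)$ near $k=0$. Kolmogorov \cite{Kol} obtained $t^{-10/7}$ for $E(k)\sim k^4$, and Saffman \cite{Saf} obtained $t^{-6/5}$ for $E(k)\sim k^2$; see \cite{RS} for recent simulations. The self-similar statistical solutions proposed by Foias and Temam \cite{FT83} decay like $t^{-1}$. For solutions of finite total energy, the influence of the low frequencies is a theorem. By Wiegner \cite{Wie}, if the energy of the heat flow of the datum is $O(t^{-\beta})$, then that of the Navier-Stokes flow is $O(t^{-\min(\beta,5/2)})$.

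We prove that no such statement holds for homogeneous ensembles. In both of the following results the initial spectrum lies in an arbitrarily thin shell around $|\xi|=1$, so the heat flow decays exponentially.
\begin{itemize}
\item For every bounded function $\omega$ tending to zero there is a smooth ergodic homogeneous statistical solution with $e(t)\geq\omega(t)$ for all $t$ (Theorem \ref{norate}).
\item For every $s\in[0,1)$ there is a smooth ergodic solution with uniformly bounded velocity and
\[\log e(t)=-s\log t+O(\sqrt{\log t}\,).\]
For $s=0$ the decay is slower than every power of $t$ (Theorem \ref{bounded}).
\end{itemize}
Both results have isotropic versions with smooth initial spectrum (Corollary \ref{iso}). Hence none of the laws above is valid even as an upper bound.

The basic mechanism is elementary. A shear flow of wavenumber one and Reynolds number $R$ displaces the fluid by a distance of order $R$ before viscosity stops it. It can therefore unmix a fixed fraction of the third velocity component, moving that fraction from wavenumber $1$ to a wavenumber of order $1/R$. The fraction does not depend on $R$. For the first theorem it is enough to do this once, in rare regions where the velocity is large.

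For bounded velocities the step must be repeated infinitely often, and this is the main work. Each shear has to generate the next one, at a larger scale and a larger Reynolds number. Each is also subject to Kelvin-Helmholtz instabilities, which a standard energy estimate bounds only by $e^{CR}$. We control them by analytic weights that measure the distance to a nested family of frequency lattices.

The transfer from high to low frequencies goes back to Bourgain and Pavlovi\'c \cite{BP}. The closest work to ours is that of Palasek \cite{Pal}. He iterates this transfer finitely many times on the torus, from data at a single frequency scale that are determined backwards from the desired outcome. We borrow this scheme. Cascades arriving from infinite frequency are used to prove non-uniqueness in \cite{CP,CDP,HQSZ}. In these works the velocity amplitude drops at each step by a power of the ratio of the scales. In our solution with $s=0$ it drops by a fixed factor, while the ratio of the scales tends to infinity. The use of a radius of analyticity that depends on the solution is due to Chemin \cite{Che}, and it was applied to slowly varying data by Chemin, Gallagher and Paicu \cite{CGP}.

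The results have limits. We do not decide whether the mean energy can stay bounded away from zero. Our flows have three components but depend on two space variables, and the isotropic ensembles are not ergodic. Nothing is claimed about Gaussian data or data with a finite range of dependence.

Section \ref{prelim} contains the definitions and the facts we need about flows depending on two variables. Section \ref{main} treats, in turn, arbitrarily slow decay, bounded solutions and isotropic solutions.

\section{Preliminaries}\label{prelim}

\subsection{Homogeneous statistical solutions}

We normalize the viscosity to one and consider, on $\R^3\times[0,\infty)$,
\begin{equation}\label{NS}
\partial_t\bu+(\bu\cdot\nabla)\bu-\Delta\bu+\nabla p=0,\qquad\nabla\cdot\bu=0.
\end{equation}
Let $\mX$ be the Fr\'echet space $C^\infty(\R^3\times[0,\infty);\R^3)$. The following is the smooth case of the notion in \cite{VF}.

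\begin{definition}
A \textbf{smooth homogeneous statistical solution} is a Borel probability measure $\rho$ on $\mX$ such that
\begin{itemize}
\item[(i)] $\rho$ is invariant under space translations;
\item[(ii)] $\rho$ is carried by solutions of \eqref{NS};
\item[(iii)] the \textbf{mean energy} $e(t)=\int|\bu(0,t)|^2\,d\rho(\bu)$ satisfies
\[e(t)+2\int_0^t\!\int|\nabla\bu(0,t')|^2\,d\rho(\bu)\,dt'\leq e(0)<\infty,\qquad t\geq0.\]
\end{itemize}
Its \textbf{initial spectrum} is the support of the measure whose Fourier transform is $y\mapsto\int\bu(y,0)\cdot\bu(0,0)\,d\rho(\bu)$.
\end{definition}

Ergodicity and mixing refer to space translations. For $0<\varepsilon<1/2$ we write $\Sigma_\varepsilon=\{\xi:\,||\xi|-1|\leq\varepsilon\}$.

\subsection{Flows depending on two variables}\label{twovar}

A field $\bu=(\bv,\theta)(x_1,x_2,t)$, with $\bv\in\R^2$, solves \eqref{NS} if $\bv$ solves the two-dimensional Navier-Stokes equations and $\partial_t\theta+\bv\cdot\nabla\theta=\Delta\theta$.

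Suppose that the data and all their derivatives are bounded. Then there is a unique global mild solution that is bounded on bounded time intervals \cite{GIM,GMS}. On $[0,T]$, each of its derivatives is bounded in terms of $T$ and the bounds on the data. The pressure lies in $BMO$, so the flux terms in the energy balance over a disc of radius $R$ are $o(R^2)$. Hence (iii) holds with equality for every homogeneous ensemble of such solutions with uniform bounds.

Fix a real Schwartz function $\varphi$ on $\R^2$ whose Fourier transform is supported in $\Sigma_\varepsilon$ and equals one on $\Sigma_{\varepsilon/2}$. For $\Psi=(\psi,\vartheta)\in L^\infty(\R^2)^2$, let $\bu[\Psi]$ be the solution with initial datum $(\nabla^\perp\varphi*\psi,\varphi*\vartheta)$, where $\nabla^\perp=(-\partial_2,\partial_1)$.

\begin{lemma}\label{local}
The map $\Psi\mapsto\bu[\Psi]\in\mX$ is weak-$*$ continuous on bounded sets. In particular, if two bounded sequences $\Psi_n,\Psi_n'$ agree on centered discs whose radii tend to infinity, then $\bu[\Psi_n]-\bu[\Psi_n']\to0$ in $\mX$.
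\end{lemma}

\begin{proof}
If $\Psi_n\to\Psi$ weak-$*$, the data converge pointwise, with uniform bounds on all derivatives. So $\bu[\Psi_n]$ is precompact in $\mX$. The kernel in the Duhamel formula has $L^1$ norm $O(t^{-1/2})$. By dominated convergence, every limit point is a bounded mild solution, hence equals $\bu[\Psi]$. The second assertion follows by weak-$*$ compactness.
\end{proof}

\subsection{Almost periodic flows}\label{ap}

For $\xi,\eta\in\R^2$ write $\hat\xi=\xi/|\xi|$, $\xi^\perp=(-\xi_2,\xi_1)$ and $\eta\times\xi=\eta^\perp\cdot\xi$. Let $\Gamma$ be a countable subgroup of $\R^2$ and
\[\bv=\sum_{\xi\in\Gamma\setminus0}i\hat\xi^\perp a_\xi e^{i\xi\cdot x},\qquad\theta=\sum_{\xi\in\Gamma\setminus0}b_\xi e^{i\xi\cdot x}.\]
For $f=(a,b)$, the equations become
\begin{equation}\label{F}
\dot f_\xi+|\xi|^2f_\xi=\mN(f,f)_\xi,\qquad
\mN(f,f')_\xi=\sum_{\eta+\zeta=\xi}(\hat\eta\times\xi)\,a_\eta\,\big((\hat\zeta\cdot\hat\xi)\,a'_\zeta,\;b'_\zeta\big).
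\end{equation}
The class of even sequences, $f_{-\xi}=f_\xi$, is preserved. Real even sequences give real fields, but we also allow complex values.

We have $\|e^{t\Delta}\mN(f,f')\|_{\ell^1}\leq Ct^{-1/2}\|f\|_{\ell^1}\|f'\|_{\ell^1}$. Therefore \eqref{F} is locally well posed in $\ell^1$, and the norms $\sum(1+|\xi|)^m|f_\xi|$ stay finite as long as the solution exists. The same estimate applies to the Galerkin approximations on an exhausting sequence of finite symmetric subsets of $\Gamma\setminus0$. If they are bounded in $\ell^1$ on $[0,T]$, then the solution exists on $[0,T]$ and is their limit.

Let $f$ be a global real even solution whose datum has bounded support. Multiplying $f_\xi$ by $\chi(\xi)$, where $\chi$ is a character of the discrete group $\Gamma$, gives another real solution of \eqref{NS}. Letting $\chi$ have the Haar distribution, we obtain a smooth homogeneous statistical solution with
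\[e(t)=\sum_\xi\big(|a_\xi(t)|^2+|b_\xi(t)|^2\big).\]
This function is nonincreasing, and it is the space average of $|\bu|^2$ for every realization. The solution is ergodic, because the characters $\xi\mapsto e^{i\xi\cdot y}$, $y\in\R^2$, are dense in the dual group.

\section{Slow decay of the mean energy}\label{main}

\subsection{Arbitrarily slow decay}

We begin with a single step of the mechanism.

\begin{lemma}\label{block}
Let $A\geq\lambda\geq1/\varepsilon$ and $\Psi=(\frac\lambda{10}\sin x_1,\;A\cos(x_1+x_2/\lambda))$. Then $\bu[\Psi]$ is periodic, $|\bu[\Psi]|\leq2A$, and the space average of $|\bu[\Psi]|^2$ is at least $10^{-6}A^2$ for $0\leq t\leq\lambda^2$.
\end{lemma}

\begin{proof}
Convolution with $\varphi$ does not change $\Psi$. The solution is
\[\bv=\big(0,\tfrac\lambda{10}e^{-t}\cos x_1\big),\qquad\theta=A\,\mathrm{Re}\big(e^{ix_2/\lambda-t/\lambda^2}g(x_1,t)\big),\]
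where $g_t=g_{x_1x_1}-\frac i{10}e^{-t}\cos(x_1)\,g$ and $g(x_1,0)=e^{ix_1}$. The bound $2A$ follows from the maximum principle.

The term of order $n$ in the Duhamel series of $g$ is bounded by $10^{-n}/n!$. The terms of order zero and one have averages $0$ and $-\frac i{40}(1-e^{-2t})$. So for $t\geq1$ the average of $g$ has modulus at least $10^{-2}$. The average of $\theta^2$ at $t=\lambda^2$ is then at least $\frac12e^{-2}10^{-4}A^2$, and it is nonincreasing in time.
\end{proof}

\begin{theorem}\label{norate}
Let $0<\varepsilon<1/2$, and let $\omega:[0,\infty)\to(0,\infty)$ be bounded and tend to zero at infinity. There is a smooth homogeneous statistical solution, with initial spectrum in $\Sigma_\varepsilon$, such that
\[e(t)\geq\omega(t)\quad\text{for all }t\geq0.\]
It is mixing under horizontal translations, and in particular ergodic.
\end{theorem}

\begin{proof}
Let $H=\sup\omega$. Choose $0=t_0<t_1<\cdots$, tending to infinity, with $\omega\leq4^{-n}H$ on $[t_n,\infty)$. We construct bounded stationary random fields $\Psi_n$ and set $\bu_n=\bu[\Psi_n]$, starting from $\Psi_{-1}=0$. Below, $\|\cdot\|_2$ is the $L^2$ norm with respect to probability.

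Given $\Psi_{n-1}$, take $\lambda_n\geq1/\varepsilon$ with $\lambda_n^2\geq t_{n+1}$. Take $A_n\geq\lambda_n$ so large that $|\bu_{n-1}|\leq A_n$ for $t\leq t_{n+1}$ and
\[p_n:=2\cdot10^7\,4^{-n}H/A_n^2\leq2^{-n-2}.\]
Let $\Psi_n^*$ be the periodic pair of Lemma \ref{block} with these parameters.

Take a Poisson process in $\R^2$, independent of the earlier ones, with intensity such that the event $\mO_n$ that it has a point in the unit disc has probability $p_n$. Mark its points $y$ with independent vectors $\sigma_y$, uniformly distributed in a period cell of $\Psi_n^*$. For a length $\ell$ to be chosen, define $\Psi_n(x)$ as follows. Let $y$ be the point of the process nearest to $x/\ell$, and put
\[\Psi_n(x)=\begin{cases}\Psi_n^*(x-\ell y-\sigma_y)&\text{if }|x-\ell y|<\ell,\\ \Psi_{n-1}(x)&\text{otherwise.}\end{cases}\]

We compare $\bu_n$ with the following field $\mathbf w_n$. On $\mO_n$, it is the translate of $\bu[\Psi_n^*]$ by $\ell y+\sigma_y$, where $y$ is the point nearest to the origin. Off $\mO_n$, it is $\bu_{n-1}$. Almost surely, the same formula defines $\Psi_n$ throughout a centered disc of radius proportional to $\ell$. By Lemma \ref{local}, $\bu_n-\mathbf w_n\to0$ in $\mX$ as $\ell\to\infty$. This difference is bounded on $[0,t_{n+1}]$, uniformly in $\ell$ and in the realization. So we can fix $\ell$ such that
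\begin{equation}\label{close}
\|\bu_n(0,t)-\mathbf w_n(0,t)\|_2\leq2^{-n}\sqrt H\qquad\text{for }t\leq t_{n+1},
\end{equation}
and such that the $C^n$ norm of $\bu_n-\mathbf w_n$ on $\{|x|\leq n,\ t\leq t_{n+1}\}$ is at most $2^{-n}$ with probability at least $1-2^{-n}$.

Since $\sum p_n\leq1/2$, the Borel-Cantelli lemma shows that $\bu_n$ converges almost surely in $\mX$, to a solution $\bu$ of \eqref{NS}. Moreover, for $t\leq t_{n+1}$,
\[\|\bu_n(0,t)-\bu_{n-1}(0,t)\|_2\leq2^{-n}\sqrt H+3A_n\sqrt{p_n}\leq C\,2^{-n}\sqrt H.\]
So the convergence also holds in mean square at each time. It follows that the initial spectrum of $\bu$ lies in $\Sigma_\varepsilon$. Condition (iii) follows from the energy equality for $\bu_n$ and Fatou's lemma. The field $\bu$ is an equivariant function of independent marked Poisson processes, so it is mixing under horizontal translations.

Finally, let $t_n\leq t\leq t_{n+1}$ and $\mO=\mO_n\setminus\bigcup_{m>n}\mO_m$. By independence, the uniform distribution of the marks and Lemma \ref{block},
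\[\|\mathbf 1_{\mO}\,\mathbf w_n(0,t)\|_2^2\geq\tfrac12p_n\,10^{-6}A_n^2=10\cdot4^{-n}H.\]
On $\mO$ we have $\bu-\mathbf w_n=\sum_{m\geq n}(\bu_m-\mathbf w_m)$. Hence \eqref{close} gives
\[\sqrt{e(t)}\geq(\sqrt{10}-2)\,2^{-n}\sqrt H\geq\sqrt{\omega(t)}.\qedhere\]
\end{proof}

In these solutions the late energy comes from rare regions of large velocity. We next exclude this effect.

\subsection{Bounded solutions}

\subsubsection{Frequencies and norms}

Fix $s\in[0,1)$. We choose a small absolute constant $\mu$, then $\gamma_0^*$ small in terms of $\mu$ and $s$, and then $R_0$ large in terms of all these and $\varepsilon$. The letter $C$ denotes absolute constants, and $C_\mu$ denotes constants depending only on $\mu$ and $s$. The notation $\asymp$ means equality up to absolute factors. Put
\[r=\mu^{-3},\quad\Lambda=r^{1/(1-s)},\quad R_j=R_0r^j,\quad h_j^*=\frac{\gamma_0^*}{R_0}\Lambda^{-j},\quad\phi_j=\frac r{\mu R_j}.\]
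The number $R_j$ is the Reynolds number of the $j$th shear. Its wave vector $k_j$, of length $\kappa_j$, is given by the next lemma.

\begin{lemma}\label{lattice}
There are vectors $k_j\in\R^2$, $j\geq-1$, with $k_0=(1,0)$ and $k_{-1}\perp k_0$, such that the lattices $\Gamma_j=\Z k_{j-1}+\Z k_j$ increase and
\[h_j:=\kappa_{j+1}/\kappa_j\in[h_j^*/2,h_j^*]\quad(j\geq-1),\qquad\hat k_j\cdot\hat k_{j+1}\in[\phi_j/2,2\phi_j]\quad(j\geq0).\]
\end{lemma}

\begin{proof}
Take $k_{-1}=(0,1/h_{-1}^*)$. Given $k_{j-1}$ and $k_j$, let $d\geq\kappa_{j-1}/2$ be the distance from $k_{j-1}$ to the line $\R k_j$. Then $\kappa_j/d\leq2\Lambda h_j^*\leq\phi_j$, because $\phi_j/h_j^*\geq r/(\mu\gamma_0^*)$. So there is $w\in k_{j-1}+\Z k_j$ with $w\cdot\hat k_j\in[\phi_jd,2\phi_jd]$, and $d\leq|w|\leq2d$. Put $k_{j+1}=w/\lceil|w|/(h_j^*\kappa_j)\rceil$.
\end{proof}

Let $\Gamma=\bigcup_j\Gamma_j$ and
\[\gamma_j=R_jh_j\leq\gamma_0^*,\qquad\delta_j=R_j\kappa_j,\qquad A_0=\delta_0,\qquad A_{j+1}=\mu\gamma_jA_j.\]
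Here $\delta_j$ and $A_j$ will be the amplitudes of $\bv$ and $\theta$ at step $j$. For $\xi\in\Gamma$ define
\[D_j(\xi)=\frac{\mathrm{dist}(\xi,\Gamma_j)}{\kappa_{j+1}},\qquad G_j=\sum_{m\geq j}r^{j-m}D_m,\qquad\Phi_j=\sum_{m\geq j}G_m.\]
These functions are finite, even, subadditive and $\Gamma_j$-periodic, and $G_j=D_j+G_{j+1}/r$. At step $j$, a frequency is called \textbf{fast} if $|\xi|>\kappa_j/4$ and \textbf{slow} otherwise. We write $f^\fast$ and $f^\slow$ for the corresponding parts of a sequence.

\begin{lemma}\label{geom}
For $\xi\in\Gamma\setminus0$:
\begin{itemize}
\item[(a)] if $|\xi|\leq\kappa_j/2$, then $|\xi|=\kappa_{j+1}D_j(\xi)$;
\item[(b)] if $|\xi|\leq\kappa_{j-1}/4$, then $|\xi\times\hat k_j|\leq\kappa_{j+1}D_j(\xi)$;
\item[(c)] if $\xi$ is slow, then $|\hat\xi\times\hat k_j|\,|\hat\xi\cdot\hat k_j|\leq C(\phi_j+h_jG_j(\xi))$.
\end{itemize}
\end{lemma}

\begin{proof}
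The lattice $\Gamma_j$ consists of rows parallel to $k_j$ that are at least $\kappa_{j-1}/2$ apart. This gives (a) and (b).

For (c), let $m>j$ satisfy $\kappa_m/4<|\xi|\leq\kappa_{m-1}/4$. By (b), $|\hat\xi\times\hat k_m|\leq4h_mD_m(\xi)\leq8h_jG_j(\xi)$. The angle between $k_m$ and $k_j$ is within $C\sum_{i\geq j}\phi_i\leq C\phi_j$ of a multiple of $\pi/2$. The left side of (c) is a Lipschitz function of the angle that vanishes at these multiples.
\end{proof}

We measure the fast and slow parts by
\begin{align*}
\|f\|_j&=\sum_{\xi\ \fast}e^{\Phi_j(\xi)}\Big(\frac{|a_\xi|}{\delta_j}+\frac{|b_\xi|}{A_j}\Big),\\
[f]_{j,\sigma}&=\sum_{\xi\ \slow}e^{\Phi_{j+1}(\xi)+\sigma G_j(\xi)}\Big(\frac{|a_\xi|}{R_{j+1}|\xi|}+\max\Big(1,\frac{\kappa_{j+1}}{|\xi|}\Big)\frac{|b_\xi|}{A_{j+1}}\Big).
\end{align*}

\begin{lemma}\label{shift}
If $f$ is supported on frequencies that are slow at step $j$, then
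\[\|f\|_{j+1}\leq C[f]_{j,1/4},\qquad[f]_{j+1,1}\leq\mu^3[f]_{j,1/4}.\]
\end{lemma}

\begin{proof}
Both left sides carry the exponential weight $e^{\Phi_{j+1}}$, so a factor $e^{G_j/4}$ is to spare. By Lemma \ref{geom}(a), $1/\delta_{j+1}=D_j(\xi)/(R_{j+1}|\xi|)$, and the first bound follows.

In the second bound, the ratio of the remaining weights is $1/r=\mu^3$ for $a$. For $b$ it is
\[\frac{\max(1,D_{j+1}(\xi))}{\mu R_{j+1}}\leq\frac{4r}{\mu R_0}\,e^{G_j(\xi)/4}\leq\mu^3e^{G_j(\xi)/4}.\qedhere\]
\end{proof}

\subsubsection{One step of the cascade}

Step $j$ lasts for the time $\tau_j=h_j^{-1/2}\kappa_j^{-2}$. This is long for the frequency $\kappa_j$ and short for $\kappa_{j+1}$. To analyze it we drop the index $j$ from $h,\gamma,\phi,k,D,G$ and use \textbf{rescaled variables}: we measure $\xi$, $t$, $a$, $b$ in units of $\kappa_j$, $\kappa_j^{-2}$, $\delta_j$, $A_j$. Then $|k|=1$, the step lasts $L=h^{-1/2}$, and $\mN$ acquires the factor $\gamma/h$. Put
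\[w_a=\max\Big(1,\frac1{|\xi|}\Big),\quad w_b=\max\Big(1,\frac h{|\xi|}\Big),\quad z=\max(|\xi|,|\xi|^2),\quad\bar G=1+G.\]
In these variables,
\begin{equation}\label{rescaled}
[f]_{j,\sigma}=\sum_{\xi\ \slow}e^{\Phi_{j+1}+\sigma G}\Big(\frac{w_a|a_\xi|}r+\frac{w_b|b_\xi|}{\mu\gamma}\Big).
\end{equation}
For $\xi=\eta+\zeta$, the weighted coefficients of $\mN$ are $\gamma T_a$ and $\gamma T_b$, where
\[T_a=\frac{w_a(\xi)\,|\hat\eta\times\xi|\,|\hat\zeta\cdot\hat\xi|}{h\,w_a(\eta)\,w_a(\zeta)},\qquad T_b=\frac{w_b(\xi)\,|\hat\eta\times\xi|}{h\,w_a(\eta)\,w_b(\zeta)}.\]

\begin{lemma}\label{triad}
Let $\Theta=z(\eta)\bar G(\zeta)+\bar G(\eta)z(\zeta)$. Then $T_a+T_b\leq C_\mu\Theta$, unless $\eta,\zeta$ are fast and $\xi$ is slow. In that case
\[T_a\leq\frac{Cr}{\mu\gamma}+C_\mu\Theta,\qquad T_b\leq\bar G(\xi)\leq4\Theta.\]
\end{lemma}

\begin{proof}
Let $n=|\hat\eta\times\xi|=|\hat\eta\times\zeta|\leq\min(|\xi|,|\zeta|)$. Then
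\[w_b(\xi)\,n\leq w_a(\xi)\,n\leq\max(1,|\zeta|).\]

If $\zeta$ is slow, then $1/w_a(\zeta)=hD(\zeta)$ and $w_b(\xi)n/h\leq\max(1,D(\zeta))$. Since $1/w_a(\eta)\leq z(\eta)$, we get $T_a,T_b\leq z(\eta)\bar G(\zeta)$.

If $\zeta$ is fast and $\eta$ is slow, then $1/w_a(\eta)=hD(\eta)$. So $T_a,T_b\leq4D(\eta)z(\zeta)$.

Let both be fast. If $\xi$ is slow, then $T_b\leq\max(1,|\xi|/h)\leq\bar G(\xi)$, and $\bar G(\xi)\leq4\Theta$ by subadditivity. For the remaining bounds put $\ell=\max(|\eta|,|\zeta|)$. If $\ell>1/(4h_{j-1})$, then $1/h\leq8\Lambda\ell$, and so $T_a,T_b\leq8\Lambda\ell^2\leq8\Lambda\Theta$.

Otherwise Lemma \ref{geom}(b) applies to both $\eta$ and $\zeta$. It gives
\[n\leq|\zeta\times k|+\frac{|\zeta|}{|\eta|}|\eta\times k|\leq h\big(D(\zeta)+4|\zeta|D(\eta)\big),\]
which proves $T_a+T_b\leq C\Theta$ when $\xi$ is fast. It also shows that $\hat\eta$ and $\hat\zeta$ lie within $8hD(\eta)$ and $8hD(\zeta)$ of $\{k,-k\}$. If $\xi$ is slow, Lemma \ref{geom}(c) then yields
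\[T_a\leq\frac{|\hat\eta\times\hat\xi|\,|\hat\zeta\cdot\hat\xi|}h\leq C\Big(\frac\phi h+G(\xi)+D(\eta)+D(\zeta)\Big).\]
Since $\phi/h=r/(\mu\gamma)$, the proof is complete.
\end{proof}

Let $\mS_j$ be the solution map of \eqref{F} over the time $\tau_j$. Define the bilinear map
\[\mB_j(f,f')=\Big(\int_0^{\tau_j}e^{(\tau_j-t)\Delta}\mN\big(e^{t\Delta}f^\fast,e^{t\Delta}f'^{\,\fast}\big)\,dt\Big)^\slow.\]

\begin{proposition}\label{step}
We have $[\mB_j(f,f')]_{j,1/2}\leq C\mu^{-1}\|f\|_j\|f'\|_j$.

Let $f$ be even, with $\|f\|_j\leq5$ and $[f]_{j,1}\leq1$. Then the solution with datum $f$ exists on $[0,\tau_j]$, and its $\ell^1$ norm is at most $C_\mu(\delta_j+A_j)$. Each coefficient of $\mS_jf$ is holomorphic along complex lines in this set of data, and
\[\mS_jf=e^{\tau_j\Delta}f^\slow+\mB_j(f,f)+E,\qquad[E]_{j,1/2}+\|E^\fast\|_{j+1}\leq\mu^4.\]
\end{proposition}

\begin{proof}
We use rescaled variables, write $f(t)$ for the solution, and put
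\[m_\xi^\sigma(f)=e^{\Phi_{j+1}(\xi)+\sigma\bar G(\xi)}\big(w_a|a_\xi|+w_b|b_\xi|\big).\]

\emph{A priori estimate.} Consider a Galerkin approximation. Let
\[m_\xi(t)=e^{\frac t8\min(|\xi|,1/4)}\,m_\xi^{\sigma(t)}(f(t)),\]
\[F=\sum_\fast m_\xi,\qquad S=\sum_\slow m_\xi,\qquad Y=\sum\bar G\,m_\xi,\qquad Z=\sum z\,m_\xi,\]
where the radius is defined by
\[\sigma(0)=1,\qquad\dot\sigma=-h-\sqrt\gamma\,Z.\]
Split $Z=Z_\fast+Z_\slow$. Initially $F\leq F_0$, an absolute constant, and $S\leq C_\mu$.

The linear terms, including the derivative of the weight, contribute at most $-(z/8+\sqrt\gamma\,Z\bar G)\,m_\xi$ to $\dot m_\xi$. Indeed, for fast $\xi$ we have $|\xi|^2-1/32\geq z/8$, and for slow $\xi$ we have $h\bar G\geq|\xi|=z$.

As long as $\sigma\geq0$, the exponent of the weight is subadditive. By Lemma \ref{triad}, the nonlinear terms then contribute at most $C_\mu\gamma YZ$ to $\dot F$, and at most $C_\mu\gamma YZ+Cr\mu^{-1}FZ_\fast$ to $\dot S$. So, for $K\geq1$ and almost every such time,
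\[\frac d{dt}(KF+S)\leq-\Big(\frac K8-\frac{Cr}\mu F\Big)Z_\fast-\frac18Z_\slow-\big(\sqrt\gamma-KC_\mu\gamma\big)YZ.\]
Choose $K$, depending only on $\mu$, with $K\geq S(0)$ and $K\geq16Cr\mu^{-1}(F_0+2)$. For small $\gamma_0^*$, the right side is at most $-Z/16$ whenever $F\leq F_0+2$. By continuity, $KF+S$ is nonincreasing, $F\leq F_0+1$ and $\int Z\,dt\leq C_\mu$. It follows that $\sigma\geq1-hL-C_\mu\sqrt\gamma\geq3/4$ on $[0,L]$.

Passing to the limit in the Galerkin approximation, we obtain the solution and the bound
\begin{equation}\label{apriori}
\sup_{t\leq L}\Big(\sum m_\xi^{3/4}(f(t))+e^{t/32}\sum_\fast m_\xi^{3/4}(f(t))\Big)+\int_0^L\sum z\,m_\xi^{3/4}(f(t))\,dt\leq C_\mu.
\end{equation}
This contains the $\ell^1$ bound. Holomorphy passes from the Galerkin systems to the limit by Vitali's theorem.

\emph{The fast part.} We have $E^\fast=f(L)^\fast$. Since $\delta_j/\delta_{j+1}$ and $A_j/A_{j+1}$ are at most $C_\mu/h$, estimate \eqref{apriori} gives
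\[\|E^\fast\|_{j+1}\leq C_\mu h^{-1}e^{-L/32}\leq C_\mu\sqrt h.\]
Next let $d(t)=f(t)^\fast-e^{t\Delta}f(0)^\fast$. Apply Lemma \ref{triad} and \eqref{apriori} in Duhamel's formula, absorbing $\bar G$ by lowering the radius to $2/3$. This gives
\begin{equation}\label{heat}
\sup_{t\leq L}\sum m_\xi^{2/3}(d(t))+\int_0^L\sum|\xi|^2m_\xi^{2/3}(d(t))\,dt\leq C_\mu\gamma.
\end{equation}

\emph{The slow part.} Let $\eta,\zeta$ be fast and $\xi$ slow. By \eqref{rescaled}, the relevant coefficient is $\gamma T_a/r+T_b/\mu$. By Lemma \ref{triad}, for small $\gamma_0^*$ it is at most
\[C\mu^{-1}(|\eta|^2+|\zeta|^2)\,\bar G(\eta)\,\bar G(\zeta).\]
Hence, for $g$ and $g'$ supported on fast frequencies,
\begin{equation}\label{bil}
[\mN(g,g')]_{j,1/2}\leq\frac C\mu\sum_{\eta,\zeta}(|\eta|^2+|\zeta|^2)\,m_\eta^{2/3}(g)\,m_\zeta^{2/3}(g').
\end{equation}
Inserting heat flows and integrating in time proves the bound on $\mB_j$.

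By \eqref{apriori}, \eqref{heat} and \eqref{bil}, the contribution of the fast pairs to $f(L)^\slow$ differs from $\mB_j(f,f)$ by at most $C_\mu\gamma$ in $[\,\cdot\,]_{j,1/2}$. In every other interaction with slow output, all three frequencies have length at most $1/2$. Then $z\leq hG$ by Lemma \ref{geom}(a), so $\Theta\leq2h\bar G(\eta)\bar G(\zeta)$. By \eqref{rescaled} and \eqref{apriori}, these interactions contribute at most $C_\mu hL=C_\mu\sqrt h$.

Altogether, the error is at most $C_\mu(\gamma+\sqrt h)\leq\mu^4$.
\end{proof}

\subsubsection{The infinite cascade}

We now prescribe the solution exactly near $\pm k_j$ at the beginning of each step. Let
\[\mC_j=\{\xi\in\Gamma:\ |\xi-k_j|\leq r\kappa_{j+1},\ G_j(\xi)\leq r\}.\]
The set $\mC_{j+1}$ is slow at step $j$ and fast at step $j+1$. On it, $|\xi|\leq2\kappa_{j+1}$ and $G_j=D_j+G_{j+1}/r\leq3$. Therefore $k_j+\mC_{j+1}\subset\mC_j$.

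Let $c^j$ be the sequence equal to $(\delta_j,A_j)$ at $\pm k_j$ and to zero elsewhere, so that $\|c^j\|_j=4$. It describes the $j$th shear. Its modulations will be even sequences supported on $\pm(k_j+\mC_{j+1})$.

\begin{lemma}\label{inverse}
The map $\mL_jp=\mB_j(c^j,p)+\mB_j(p,c^j)$ is a bijection from the even sequences on $\pm(k_j+\mC_{j+1})$ to the even sequences on $\pm\mC_{j+1}$, and
\[\|\mL_j^{-1}f\|_j\leq C\mu\,[f]_{j,0}.\]
\end{lemma}

\begin{proof}
We use rescaled variables. Let $\xi\in\mC_{j+1}$ and $p_{k+\xi}=(\alpha,\beta)$. Only the pairs $(-k,k+\xi)$ and $(k+\xi,-k)$ contribute at $\xi$, and they give
\[(\mL_jp)_\xi=-\frac\gamma h\,I\,(k\times\xi)\Big(\frac{2k\cdot\hat\xi+|\xi|}{|k+\xi|}\,\alpha,\ \ \beta-\frac\alpha{|k+\xi|}\Big),\]
where
\[I=\int_0^Le^{-|\xi|^2(L-t)-(1+|k+\xi|^2)t}\,dt\asymp1.\]
We have $|k\times\xi|\asymp|\xi|\asymp h$. Also $k\cdot\hat\xi=\hat k_j\cdot\hat k_{j+1}+O(rh)$, and $\phi/h=r/(\mu\gamma)$ is much larger than $r$. So $2k\cdot\hat\xi+|\xi|\asymp\phi$.

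With the weights in \eqref{rescaled}, the map $(\alpha,\beta)\mapsto(\mL_jp)_\xi$ is thus a triangular matrix whose three nonzero entries have modulus $\asymp1/\mu$. Finally, $\Phi_j(k+\xi)=\Phi_j(\xi)\leq\Phi_{j+1}(\xi)+3$.
\end{proof}

\begin{proposition}\label{chain}
There are real even sequences $f^j=c^j+p^j+g^j$, $j\geq0$, with $\mS_jf^j=f^{j+1}$ and $g^0=0$. Here $p^j$ is supported on $\pm(k_j+\mC_{j+1})$, $g^j$ vanishes on $\pm\mC_j$, and
\begin{equation}\label{ball}
\|p^j\|_j\leq\mu^{3/4},\qquad\|g^j\|_j\leq\mu^2,\qquad[g^j]_{j,1}\leq\mu^3.
\end{equation}
\end{proposition}

\begin{proof}
Consider complex families $(p^j,g^j)_{j\geq0}$ of even sequences with the stated supports and $g^0=0$. They form a Banach space whose closed unit ball is given by \eqref{ball}. For a family in this ball, Proposition \ref{step} applies to every $f^j$. Since $\mB_j(c^j,c^j)=0$, it gives
\[\mS_jf^j=\mL_jp^j+\mB_j(p^j,p^j)+Q^j+E^\fast,\]
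where
\[Q^j=e^{\tau_j\Delta}(g^j)^\slow+\mB_j(g^j,g^j)+\mB_j(c^j+p^j,g^j)+\mB_j(g^j,c^j+p^j)+E^\slow.\]

The two mixed terms in $Q^j$ are supported in $\{G_j>r/2\}$. To see this, let $\xi=\eta+\zeta$ be slow, with $G_j(\xi)\leq r/2$ and $\eta$ in the support of $c^j+p^j$. Then $|\xi|\leq r\kappa_{j+1}/2$, while $\eta$ is within $2\kappa_{j+1}$ of $\pm k_j$ and $G_j(\eta)\leq3$. So $\zeta\in\mp\mC_j$, where $g^j$ vanishes.

Lowering the radius from $1/2$ to $1/4$ therefore gains a factor $e^{-r/8}$ in these terms, and
\[[Q^j]_{j,1/4}\leq\mu^3+C\mu^3+C\mu e^{-r/8}+\mu^4\leq C\mu^3.\]
The term $\mB_j(p^j,p^j)$ satisfies $[\mB_j(p^j,p^j)]_{j,1/4}\leq C\mu^{1/2}$. It is supported in $|\xi|\leq2r\kappa_{j+2}$, which is slow at step $j+1$.

Let $\Pi$ be the restriction to $\pm\mC_{j+1}$. The equations $\mS_jf^j=f^{j+1}$ say exactly that the family is a fixed point of the map $\mathcal T$ given by
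\begin{align*}
\tilde p^j&=\mL_j^{-1}\big(c^{j+1}+p^{j+1}-\Pi Q^j\big),\\
\tilde g^{j+1}&=\mB_j(p^j,p^j)+(1-\Pi)Q^j+E^\fast.
\end{align*}
Thus the modulations are determined backwards in $j$, and the remainders forwards.

On $\pm\mC_{j+1}$ the norms $[\,\cdot\,]_{j,0}$ and $\|\cdot\|_{j+1}$ are comparable. Lemmas \ref{inverse} and \ref{shift} therefore give
\[\|\tilde p^j\|_j\leq C\mu,\qquad\|\tilde g^{j+1}\|_{j+1}\leq C\mu^3,\qquad[\tilde g^{j+1}]_{j+1,1}\leq C\mu^{7/2}.\]
For small $\mu$, the map $\mathcal T$ sends the unit ball into the ball of radius $1/3$.

Finite linear combinations of coefficients determine the norm, and their compositions with $\mathcal T$ are holomorphic along complex lines. By Cauchy's estimate, $\mathcal T$ has Lipschitz constant at most $(1/3)/(2/3)=1/2$ on the ball of radius $1/3$. It preserves real families, so it has a real fixed point.
\end{proof}

\begin{theorem}\label{bounded}
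Let $0<\varepsilon<1/2$ and $s\in[0,1)$. There is an ergodic smooth homogeneous statistical solution, with initial spectrum in $\Sigma_\varepsilon$, and a constant $M$ such that almost every realization satisfies $|\bu|\leq M$ on $\R^3\times[0,\infty)$ and
\[\big|\log e(t)+s\log t\big|\leq M\sqrt{\log t},\qquad t\geq2.\]
For $s=0$, in particular, $e(t)\geq\exp(-M\sqrt{\log t})$. In that case $\sup_x|\bu(x,t)|^2\leq Me(t)$ for all $t\geq0$ as well.
\end{theorem}

\begin{proof}
Solve \eqref{F} with the datum $f^0=c^0+p^0$ of Proposition \ref{chain}. Its frequencies lie within $2h_0\leq\varepsilon$ of $\pm k_0$. The solution is global and equals $f^j$ at the time $t_j=\sum_{i<j}\tau_i$. Section \ref{ap} turns it into an ergodic smooth homogeneous statistical solution.

Since $\delta_{j+1}/\delta_j=r\gamma_j/R_j\leq\mu\gamma_j$, we have $\delta_j\leq A_j$ for all $j$. For $t_j\leq t\leq t_{j+1}$, Proposition \ref{step} and the monotonicity of $e$ give
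\begin{equation}\label{twosided}
A_{j+1}^2\leq e(t_{j+1})\leq e(t),\qquad e(t)+\sup_x|\bu(x,t)|^2\leq C_\mu A_j^2.
\end{equation}
In particular $\bu$ is bounded.

By the choice of parameters, $\log h_j=-j\log\Lambda+O(1)$ and $\log\gamma_j=-sj\log\Lambda+O(1)$. Summing in $j$,
\[\log t_j=j^2\log\Lambda+O(j),\qquad\log A_j^2=-sj^2\log\Lambda+O(j).\]
Together with \eqref{twosided}, this proves the estimate for $\log e(t)$. If $s=0$, then $A_{j+1}\geq\mu\gamma_0^*A_j/2$, and \eqref{twosided} also gives the last assertion.
\end{proof}

The last assertion shows that the slow decay is not caused by intermittency. At all times the largest velocity is comparable to the root mean square velocity.

\subsection{Isotropic solutions}

\begin{corollary}\label{iso}
The lower bound of Theorem \ref{norate}, and the bounds of Theorem \ref{bounded}, are attained by homogeneous and isotropic smooth statistical solutions whose initial energy spectrum $E(k)$ is smooth and supported in $[1-\varepsilon,1+\varepsilon]$. Their initial two-point correlation tensor is a Schwartz function with all moments zero, so the Saffman and Loitsyansky integrals vanish. For the bounded solutions, the Taylor-scale Reynolds number is unbounded in time.
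\end{corollary}

\begin{proof}
We may assume that $\omega$ is nonincreasing. Apply the theorems with $\varepsilon/4$ in place of $\varepsilon$ and $4\omega(t/4)$ in place of $\omega$. Replace $\bu$ by $\sigma O\bu(\sigma O^{-1}x,\sigma^2t)$, where $O$ has the Haar distribution on $O(3)$ and $\sigma$ is independent, with a smooth density supported in $[1-\varepsilon/4,1+\varepsilon/4]$. The new mean energy is the average of $\sigma^2e(\sigma^2t)$, so the bounds persist, with a larger $M$.

The new function $E$ is the multiplicative convolution of a compactly supported measure with a smooth function. By isotropy and incompressibility, the spectral tensor is a constant multiple of $E(|\xi|)|\xi|^{-2}(\mathrm{Id}-\hat\xi\otimes\hat\xi)$. This is smooth and has compact support away from the origin, which gives the claims about the correlation tensor.

The bounded solutions satisfy the energy equality, so their Taylor-scale Reynolds number is a constant multiple of $e/\sqrt{-e'}$. If it were bounded, we would have $e(t)=O(1/t)$. This is false, since $s<1$.
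\end{proof}

\section{Conclusions}

The mean energy of a homogeneous statistical solution of the unforced 3D Navier-Stokes equations obeys no decay rate, even if the solution is smooth and ergodic and has no energy at large scales initially. A uniform bound on the velocity does not restore any power law. The energy can be carried to arbitrarily large scales, with only a bounded loss factor at each of a sequence of ever longer jumps.

Consequently, the classical decay laws cannot be derived from the equations, homogeneity, isotropy and the initial two-point correlations alone. A proof would need hypotheses on statistics of higher order. Whether Gaussian data or a finite range of dependence are sufficient, and whether the mean energy of an ergodic solution with zero mean flow must tend to zero at all, are questions that we leave open.

\end{document}
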